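\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\EE}[1]{\mathbb E\left[#1\right]}
\newcommand{\PP}[1]{\mathbb P\left[#1\right]}
\newcommand{\ind}{\mathbf 1}
\newcommand{\FDR}{\mathrm{FDR}^{\mathrm{PC}}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\dn}{^{\downarrow}}

\title{Adaptive filtering of partial conjunction hypotheses:\\ exact FDR control and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $m$ features are examined in $n$ studies, replicability analysis seeks the features that carry a signal in at least $u$ studies. Standard procedures applied to partial conjunction $p$-values have little power for this task. The AdaFilter-BH procedure of Wang, Gui, Su, Sabatti and Owen (2022) is far more powerful, but its finite-sample false discovery rate (FDR) guarantee under independence exceeds the nominal level $\alpha$ by a factor of order $\log m$. Simulations have suggested that no factor is needed. We prove that, for independent uniform null $p$-values, the procedure controls the FDR at every nominal level if and only if $u=n$. For $2\le u<n$ the level can be exceeded, but the FDR is at most $(1+\pi^2/12)\alpha/(1-\alpha)$, uniformly in $m$, $n$ and $u$. We also give a step-down filtering procedure whose FDR is at most $\alpha$ for every $u$ and all independent valid null $p$-values. Finally, we show that the logarithmic inflation does occur under positive dependence within the studies, and we bound it under arbitrary dependence within the studies.
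\end{abstract}

\section{Introduction}

Large collections of features, such as genes or genetic variants, are often examined in several studies, and a finding is more convincing if it holds in more than one of them. Let $k(i)$ be the number of studies, out of $n$, in which the null hypothesis for feature $i$ is false. Benjamini and Heller \cite{BH08} formalized the search for replicated signals as testing the partial conjunction hypotheses
\[
H_i^{u/n}:\ k(i)<u,\qquad i=1,\ldots,m.
\]
The case $u=n$ includes replicability across two studies. It also arises in mediation analysis, where two effects must both be present.

One may compute a partial conjunction $p$-value for each feature and apply the Benjamini--Hochberg (BH) procedure \cite{BH95}. Bogomolov \cite{B23} proved that this controls the false discovery rate (FDR), for several combining methods, when the studies are independent and the $p$-values within each study have the following property.

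\begin{definition}[PRDS, \cite{BY01}]
A vector $\mathbf p$ of $p$-values is PRDS on the true nulls if $x\mapsto\PP{\mathbf p\in D\mid p_i=x}$ is non-decreasing whenever $D$ is an increasing set and $p_i$ belongs to a true null hypothesis.
\end{definition}

The drawback of this approach is low power. It treats every feature as if it already had $u-1$ strong signals, whereas in sparse problems most features have none. This has motivated empirical Bayes methods \cite{HY14}, cross-screening for two studies \cite{BH18}, the joint mirror procedure \cite{DHZ}, ParFilter \cite{TL}, and other methods \cite{LL}; see \cite{BH23} for a review.

A particularly simple remedy, available for all $u\ge 2$, is AdaFilter, due to Wang, Gui, Su, Sabatti and Owen \cite{W22}. Its FDR version, AdaFilter-BH, replaces $m$ in the BH procedure by the number of features that appear to have $u-1$ signals. The same data determine the filter, the threshold and the rejections, and the number of rejections is not monotone in the $p$-values. The sufficient conditions of \cite{B23} therefore do not apply.

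Wang et al.\ proved that under independence the FDR of AdaFilter-BH is at most $\alpha\sum_{k=1}^m1/k$, and they proved asymptotic control under further assumptions. They attributed the harmonic factor to a technical difficulty, and their simulations suggested that it is unnecessary. The familywise error rate version of AdaFilter is valid in finite samples and has recently been improved \cite{T26}. For the FDR version, the lack of finite-sample control at the nominal level has been one motivation for other procedures \cite{TL}. To our knowledge, the harmonic bound has not been improved.

This paper determines when AdaFilter-BH is valid. There are four results.
\begin{enumerate}
\item For $u=n$, the unmodified procedure has FDR at most $\alpha$ for every $m$. This holds for independent uniform null $p$-values, and for many conservative ones, whatever the distribution of the non-null $p$-values (Theorem \ref{thm-exact}).
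\item For every $2\le u<n$ this statement is false (Theorem \ref{thm-counter}). The harmonic factor can nevertheless be replaced by a constant, which is below $1.92$ at $\alpha=0.05$ (Theorem \ref{thm-const}). For comparison, the harmonic factor is about $14.4$ when $m=10^6$.
\item A step-down procedure based on the same filter has FDR at most $\alpha$ for every $u$, with no condition on the null distributions beyond validity and independence (Theorem \ref{thm-sd}).
\item Under PRDS within the studies, the FDR of AdaFilter-BH can tend to one as $m$ grows. Under any dependence within independent studies, its inflation is at most of order $\log m$ (Theorem \ref{thm-dep}).
\end{enumerate}

Section \ref{sec-single} recalls the filter. Section \ref{sec-mult} treats independent null $p$-values, and Section \ref{sec-dep} treats dependence within the studies. Section \ref{sec-lemmas} states the key lemmas and relates them to earlier techniques. Section \ref{sec-disc} discusses what remains open. The proofs are in the Appendix.

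\begin{remark}
We fix $\alpha\in(0,1)$ and $2\le u\le n$, write $d=n-u+1$, and set $0/0=0$. For $A\subseteq[0,\infty)$ we put $A\dn=\bigcup_{t\in A}[0,t]$. An initial interval is a non-empty interval of the form $[0,t]$ or $[0,t)$.
\end{remark}

\section{Filtering a single partial conjunction hypothesis}\label{sec-single}

Let $p_{ij}$ be the $p$-value for $H_{ij}$, the null hypothesis for feature $i$ in study $j$. We always assume that null $p$-values are valid: $\PP{p_{ij}\le t}\le t$ for all $t\in[0,1]$ when $H_{ij}$ is true. Let $p_{i(1)}\le\cdots\le p_{i(n)}$ be the ordered $p$-values of feature $i$, which form row $i$ of the $p$-value matrix. Following \cite{W22}, define
\[
S_i=d\,p_{i(u)},\qquad F_i=d\,p_{i(u-1)}.
\]
The selection statistic $S_i$ is the Bonferroni partial conjunction $p$-value of \cite{BH08}. The filtering statistic $F_i\le S_i$ measures the evidence for $u-1$ signals.

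If $H_i^{u/n}$ is true and the entries of row $i$ are independent, then
\begin{equation}\label{condvalid}
\PP{S_i\le t}\le t\,\PP{F_i\le t},
\end{equation}
as shown in \cite{W22}. This conditional validity suggests that a feature should count toward the multiplicity at threshold $t$ only if $F_i\le t$.

\section{Multiple testing with adaptive filtering}\label{sec-mult}

\subsection{Preliminaries}

Let $M_0=\{i:k(i)<u\}$. A procedure with rejection set $\cR$ has
\[
\FDR=\EE{|\cR\cap M_0|/|\cR|}.
\]
Write $N(t)=\#\{i:F_i\le t\}$ and $R(t)=\#\{i:S_i\le t\}$, and let $S_{(1)}\le\cdots\le S_{(m)}$ be the ordered selection statistics.

\begin{definition}[AdaFilter-BH, \cite{W22}]
Reject the hypotheses with the $\hat k$ smallest selection statistics, where
\begin{equation}\label{ada}
\hat k=\max\left\{k:\ S_{(k)}\le \frac{k\alpha}{N(S_{(k)})}\right\},\qquad \max\emptyset=0 .
\end{equation}
\end{definition}

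Call $t\ge0$ \emph{feasible} if $R(t)\ge1$ and $tN(t)\le\alpha R(t)$. Then $H_i^{u/n}$ is rejected exactly when $S_i\le t$ for some feasible $t$. Since $R(t)\le N(t)$, feasible points are at most $\alpha$.

\begin{remark}
The published definition in \cite{W22} amounts to a strict inequality in \eqref{ada}. Its rejection set is the limit of ours as the level increases to $\alpha$, so our upper bounds apply to it. Our examples work under both conventions.
\end{remark}

We consider the following conditions.
\begin{itemize}
\item[D1] The null $p$-values are mutually independent, and their vector is independent of the vector of non-null $p$-values. The joint distribution of the non-null $p$-values is arbitrary.
\item[D2] There is a distribution function $G$ on $[0,1]$, with $G(t)\le t$, such that every null $p$-value satisfies $\PP{p_{ij}\le t}=G(t)K_{ij}(t)$ for some distribution function $K_{ij}$ on $[0,1]$.
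\item[D3] All $mn$ $p$-values are independent, and for each of them $\PP{p_{ij}\le t}/t$ is non-increasing on $(0,1]$.
\end{itemize}

Condition D2 holds if the null $p$-values are uniform, or if they share any valid distribution, possibly discrete. Taking $G(t)=t$, it also holds if each null ratio $\PP{p_{ij}\le t}/t$ is non-decreasing, as for one-sided $z$-tests of composite nulls. Condition D3 holds for independent $p$-values with uniform null distributions and non-increasing non-null densities.

\subsection{Signals replicated in all the studies}

\begin{thm}\label{thm-exact}
Let $u=n$. Under D1 and D2, AdaFilter-BH satisfies $\FDR\le\alpha$ for every $m$.
\end{thm}

The bound is attained. If each feature has $n-1$ non-null $p$-values equal to zero and one uniform null $p$-value, the procedure is BH under the global null, whose FDR is $\alpha$ \cite{S86}.

\subsection{General partial conjunction hypotheses}

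Theorem \ref{thm-exact} does not extend to any other value of $u$, even though \eqref{condvalid} continues to hold.

\begin{thm}\label{thm-counter}
Let $2\le u<n$. For all sufficiently small $\alpha$ there is a matrix of independent $p$-values, with uniform null $p$-values, for which AdaFilter-BH has $\FDR>1.002\,\alpha$.
\end{thm}

The example exploits the two roles of a small null $p$-value. At one threshold it only brings its feature into the filter, which may prevent other rejections. At a higher threshold it gives its feature $u$ small $p$-values, which may enable many rejections. A feature with two small null $p$-values, which can occur only if $u<n$ in this construction, may then block the intermediate threshold without enabling the higher one. It is left as the only discovery.

The next theorem limits the size of such failures.

\begin{thm}\label{thm-const}
For every $m$, AdaFilter-BH satisfies the following bounds.
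\begin{enumerate}
\item Under D1, $\ \FDR\le\left(1+\dfrac{\pi^2}{12}\right)\dfrac{\alpha}{1-\alpha}$.
\item Under D1 with $u=n$, $\ \FDR\le\dfrac{\alpha}{1-\alpha}$.
\item Under D3, $\ \FDR\le\left(1+\dfrac\alpha2\right)^{u-1}\dfrac{\alpha}{1-\alpha}$.
\end{enumerate}
\end{thm}

Item 1 removes the dependence on $m$ from the bound of \cite{W22}, and does not need independence among the non-null $p$-values. By item 2, for $u=n$ the procedure run at level $\alpha/(1+\alpha)$ has FDR at most $\alpha$, even for heterogeneous discrete tests. Item 3 shows that for regular alternatives and fixed $u$, any excess is $O(\alpha^2)$. For $u=2$ and $\alpha=0.05$ it gives $\FDR<0.054$, for any number of studies.

\subsection{A procedure with exact control for every $u$}

We now insert the filter into the step-down procedure of Gavrilov, Benjamini and Sarkar \cite{GBS}.

\begin{definition}[Step-down filtering]
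Let $\tilde k$ be the largest $k\in\{0,\ldots,m\}$ such that
\begin{equation}\label{sd}
S_{(h)}\le\frac{h\alpha}{N(S_{(h)})+1-h(1-\alpha)}\qquad\text{for all }1\le h\le k .
\end{equation}
Reject the hypotheses with the $\tilde k$ smallest selection statistics.
\end{definition}

\begin{thm}\label{thm-sd}
Under D1, step-down filtering satisfies $\FDR\le\alpha$ for every $m$ and every $2\le u\le n$.
\end{thm}

The procedure has no tuning parameter. Since $N\le m$, it rejects everything that the procedure of \cite{GBS} rejects when applied to $S_1,\ldots,S_m$. Its critical values are at least those in \eqref{ada} when $h(1-\alpha)\ge1$, hence for all $h\ge2$ if $\alpha\le1/2$. It stops at the first failure of \eqref{sd}, however, so it need not reject everything that AdaFilter-BH rejects.

\section{Dependence within the studies}\label{sec-dep}

Assume now that the studies, that is, the columns of the $p$-value matrix, are independent. If each column is PRDS on its true nulls, then BH applied to $S_1,\ldots,S_m$ controls the FDR \cite{B23}. AdaFilter-BH does not inherit this guarantee, even up to a constant factor.

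\begin{thm}\label{thm-dep}
Let $2\le u\le n$, and let the studies be independent.
\begin{enumerate}
\item Under arbitrary dependence within each study, AdaFilter-BH satisfies
\[
\FDR\le\frac nd\,\alpha\sum_{k=1}^m\frac1k .
\]
\item For all integers $m>\ell\ge2$ there is a model with uniform null $p$-values, PRDS within each study, in which AdaFilter-BH has
\[
\FDR\ge1-(\ell/m)^{\alpha(1-1/\ell)} .
\]
\end{enumerate}
\end{thm}

For fixed $n$ and $u$ and for $m\geq 3$, the worst-case FDR is therefore of order $\min\{1,\alpha\log m\}$, under positive and under arbitrary dependence alike. For $\alpha=0.05$ and $m=10^6$, item 2 with $\ell=12$ gives an FDR above $0.4$. The example has large, perfectly dependent blocks. It does not conflict with the asymptotic results of \cite{W22}, which assume weak dependence.

\section{Technical remarks and key lemmas}\label{sec-lemmas}

A superscript $-i$ indicates that feature $i$ is omitted from a count. For an initial interval $J$, let $N(J)=\#\{h:F_h\in J\}$ and $R(J)=\#\{h:S_h\in J\}$. Define
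\[
\cA_i=\bigl\{t\ge0:\ t(1+N^{-i}(t))\le\alpha(1+R^{-i}(t))\bigr\},
\]
\[
J_i=\cA_i\dn,\qquad T_i=\sup J_i,\qquad r_i=1+R^{-i}(J_i).
\]
None of these quantities depends on row $i$, and $\alpha/m\le T_i\le\alpha$. The first lemma is the usual leave-one-out representation of the FDR.

\begin{lem}\label{lem-loo}
For AdaFilter-BH,
\[
\FDR=\sum_{i\in M_0}\EE{\frac{\ind(S_i\in J_i)}{r_i}},
\qquad\text{and}\qquad
\frac{T_i}{r_i}\le\frac{\alpha}{1+N^{-i}(J_i)} .
\]
\end{lem}

The difficulty is that the denominators $1+N^{-i}(J_i)$ vary with $i$. A bound that holds for every realization of the data leads to a harmonic sum. The next lemma avoids this loss by comparing distributions. Although the null features are not exchangeable, the first $k$ of them are exchangeable at all thresholds above $a_k$.

\begin{lem}\label{lem-sym}
Let $a_1\le\cdots\le a_{m_0}$ be non-negative constants, and let $U_1,\ldots,U_{m_0}$ be independent and identically distributed. Suppose that for $i\le m_0$ the pair $(F_i,S_i)$ is a function of $U_i$, with $F_i\le a_i$ and $S_i=\max(U_i,a_i)$, and that the remaining pairs are constant. Then
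\[
\sum_{i=1}^{m_0}\EE{\frac{\ind(a_i\in J_i)}{1+N^{-i}(J_i)}}\le1 .
\]
\end{lem}

Each row $i\in M_0$ contains at least $d$ true nulls. Choose $d$ of them and call their $p$-values \emph{free}. Call all other entries of the matrix \emph{fixed}. Under D1 we condition on the fixed entries. The free entries remain independent and valid, so the rows become independent. It suffices to prove the FDR bounds conditionally.

Item 1 of the next lemma extends \eqref{condvalid} to arbitrary intervals. Item 2 shows that \eqref{condvalid} has a factor of two to spare unless all the fixed entries of the row are small.

\begin{lem}\label{lem-row}
Let $i\in M_0$. In items 1 and 2, assume D1, condition on the fixed entries, and let $a_i$ be $d$ times the largest fixed entry of row $i$.
\begin{enumerate}
\item If $I\subseteq[0,1)$ is a non-empty interval with $t=\sup I<1$, then
\[
\PP{F_i\in I,\ S_i\in I}\le\frac t{1-t}\,\PP{F_i\in I,\ S_i\notin I\dn}.
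\]
\item If $J$ is an initial interval with $t=\sup J<1$, then $\PP{S_i\in J}\le t$. If also $a_i\notin J$, then $\PP{S_i\in J}\le\frac t2\PP{F_i\in J}$, and the left side is zero when $u=n$.
\item Assume D3, without conditioning. If $J$ is an initial interval with $t=\sup J\in(0,\alpha]$, then
\[
\PP{S_i\in J}\le\frac{(1+\alpha/2)^{u-1}}{1-\alpha}\;t\;\PP{F_i\in J,\ S_i>\alpha}.
\]
\end{enumerate}
\end{lem}

The last lemma bounds the effect of a filter count that is small by chance.

\begin{lem}\label{lem-max}
Let $F_1,\ldots,F_{m_0}$ be independent non-negative random variables with distribution functions $Q_1,\ldots,Q_{m_0}$. Then
\[
\EE{\sup_{t\ge0}\frac{\sum_iQ_i(t)\ind(F_i>t)}{1+\sum_i\ind(F_i\le t)}}\le\frac{\pi^2}6 .
\]
\end{lem}

Several ingredients have precedents. Exchangeability of null $p$-values enters the treatment of data-dependent selection thresholds in \cite{BH18}, for a different two-study procedure. The device of passing to the event that a null feature is not rejected, at the cost of the probability of that event, follows \cite{GBS,DDR}. Lemma \ref{lem-max} uses a standard exponential supermartingale argument. Barber and Samworth \cite{BS} found a similar pattern for BH with compound $p$-values: constant inflation under independence, and logarithmic inflation under PRDS. In their setting the normalization is not a count computed from the null $p$-values, as it is here.

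\section{Discussion}\label{sec-disc}

For independent uniform null $p$-values, Theorems \ref{thm-exact} and \ref{thm-counter} show that AdaFilter-BH is valid at all levels exactly when $u=n$. In that case it can be used without correction. For $u<n$, one may use step-down filtering, or lower the level according to Theorem \ref{thm-const}. Under D3 the reduction needed is small for moderate $u$.

Some questions remain open. For $u=n$ and valid null distributions outside D2, we know only that the worst-case FDR lies between $\alpha$ and $\alpha/(1-\alpha)$. For $u<n$ and $\alpha\to0$, the worst-case inflation lies between $1.002$ and $1+\pi^2/12$, and we have not determined its value. The example behind the lower bound uses degenerate non-null distributions and very small levels. It rules out a general validity theorem, but it does not indicate a material excess in ordinary applications.

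Strong dependence is the more serious concern, as Theorem \ref{thm-dep} shows. Finite-sample bounds under local dependence, such as that caused by linkage disequilibrium, would be a useful next step.

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm-exact}}

Here $d=1$, so each row $i\in M_0$ has one free entry. By D2, this entry can be represented as $\max(U_i,c_i)$. The $U_i$ have distribution function $G$, each $c_i$ has the corresponding distribution function $K_{ij}$, and all these variables are independent of each other and of the fixed entries.

Condition on the fixed entries and on all the $c_i$. In this proof, let $a_i$ be the maximum of $c_i$ and the $n-1$ fixed entries of row $i$. Then $S_i=\max(U_i,a_i)$. Also $F_i\le a_i$, because at least $n-1$ entries of the row are at most $a_i$. After relabelling the features, Lemma \ref{lem-sym} applies.

Since $J_i$ is independent of $U_i$ and $G(t)\le t$,
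\[
\PP{S_i\in J_i\mid U_h,\ h\ne i}\le T_i\,\ind(a_i\in J_i).
\]
Lemmas \ref{lem-loo} and \ref{lem-sym} now give
\[
\FDR\le\sum_{i\in M_0}\EE{\frac{T_i\ind(a_i\in J_i)}{r_i}}
\le\alpha\sum_{i\in M_0}\EE{\frac{\ind(a_i\in J_i)}{1+N^{-i}(J_i)}}\le\alpha .
\]

\subsection{Proof of Theorem \ref{thm-counter}}

\paragraph{The model.} Put $b=400$ and fix an integer $r\ge1$. All limits are taken as $\alpha\to0$ with $r$ fixed, until the last step. Define
\[
\theta=\frac{r+1}{b(r+1)+1/2},\qquad x=\theta\alpha,\qquad L=(b-1)r+1,\qquad M=\lceil b/x\rceil .
\]
For integers $q\ge0$ let
\[
y(q)=\alpha\,\frac{r+q+b+1/2}{M+L+r+q}.
\]
For small $\alpha$ we have $y(0)<x$, and $y(q)$ increases to $\alpha$ in steps of at most $\alpha/M$. Take the least $q$ with $y(q)>x$, and write $y=y(q)$. Then $y/x\to1$, which implies $q/M\to\theta/(1-\theta)$. Consequently
\[
Mx\to b,\qquad My\to b,\qquad \alpha q\to\frac b{1-\theta}.
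\]

There are $m=M+L+r+q$ features, of four types. All null $p$-values are independent and uniform.
\begin{center}
\begin{tabular}{cclc}
Type&Number&Non-null $p$-values&Number of nulls\\ \hline
A&$M$&$u-2$ equal to $0$, one equal to $y/d$&$d$\\
B&$L$&$u-1$ equal to $x/d$&$d$\\
C&$r$&$n$ equal to $x/d$&$0$\\
D&$q$&$n$ equal to $y/d$&$0$
\end{tabular}
\end{center}
Types A and B form $M_0$. Call a null $p$-value \emph{small} if it is at most $y/d$. Let $Y$ be the number of type A features with a small null $p$-value. Then $Y$ converges in distribution to $Z\sim\mathrm{Poisson}(b)$.

\paragraph{Thresholds above $y$.} For $t\ge y$ we have $N(t)=m$ and $R(t)=r+q+V(t)$, where $V(t)$ counts the features with a null $p$-value at most $t/d$. By the definition of $y$, such a $t$ is feasible if and only if
\begin{equation}\label{top}
V(t)\ge b+\tfrac12+m(t-y)/\alpha .
\end{equation}

Condition on the positions and values of the small null $p$-values, and suppose that $V(y)\le b$. The other $\nu\le dm$ null $p$-values are independent and uniform on $(y/d,1]$. Rescale them to $(0,1]$, and put $z=(t-y)/(d-y)$ and $\alpha'=\alpha/(1-y/d)$. Then \eqref{top} requires at least $\max(1,\nu z/\alpha')$ of them to be at most $z$. In particular, their $k$th order statistic must be at most $k\alpha'/\nu$ for some $k$. For independent uniform variables this has probability $\alpha'$ \cite{S86}. Hence, on $\{V(y)\le b\}$,
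\begin{equation}\label{notop}
\PP{\text{some }t\ge y\text{ is feasible}\mid\text{small null $p$-values}}\le\alpha'\to0 .
\end{equation}

We bound the FDR from below on three events. They are disjoint because they prescribe different values of $Y$. Write $\mathrm{FDP}=|\cR\cap M_0|/|\cR|$.

\paragraph{First event.} Let $E_1=\{Y\ge b+1\}$. By \eqref{top}, $y$ is feasible on $E_1$, so $\mathrm{FDP}\ge Y/(r+q+Y)$. Fatou's lemma gives
\[
\liminf\frac{\EE{\mathrm{FDP};E_1}}\alpha\ge\frac{1-\theta}b\,\EE{Z;Z\ge b+1}=(1-\theta)\PP{Z\ge b}.
\]

\paragraph{Second event.} Let $E_2$ be the event that $Y\le b-1$, no type A feature has two or more small null $p$-values, and the type B features together have exactly one small null $p$-value, which is below $x/d$. The second requirement fails with probability at most $My^2\to0$. Thus
\[
\PP{E_2}\sim Lx\,\PP{Z\le b-1}.
\]
On $E_2$ we have $R(t)=r+1$ for $x\le t<y$, and $N(x)\le L+r+b-1=b(r+1)$. By the choice of $\theta$, the point $x$ is feasible. Also $V(y)=Y+1\le b$. By \eqref{notop}, $\mathrm{FDP}=1/(r+1)$ with conditional probability tending to one. Therefore
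\[
\liminf\frac{\EE{\mathrm{FDP};E_2}}\alpha\ge\frac{\theta L}{r+1}\,\PP{Z\le b-1}.
\]

\paragraph{Third event.} Let $E_3$ be the event that one type A feature has exactly two small null $p$-values, $b-1$ other type A features have exactly one, there are no other small null $p$-values, and all the small ones are below $x/d$. Then $Y=b$, and
\[
\PP{E_3}\sim M\binom d2\Bigl(\frac xd\Bigr)^2\PP{Z=b-1}\sim\frac{d-1}{2d}\,b\theta\alpha\,\PP{Z=b-1}.
\]
On $E_3$, the feature with two small null $p$-values has a selection statistic $s<x$. We have $R(s)=1$ and $sN(s)\le sb<\alpha$, so $s$ is feasible. For $x\le t<y$ we have $R(t)=r+1$ and $N(t)=b(r+1)+1$, so $t$ is not feasible. Finally, $V(y)=b$. By \eqref{notop}, with conditional probability tending to one this feature is the only discovery, and $\mathrm{FDP}=1$. Therefore
\[
\liminf\frac{\EE{\mathrm{FDP};E_3}}\alpha\ge\frac{d-1}{2d}\,b\theta\,\PP{Z=b-1}.
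\]

\paragraph{Conclusion.} As $r\to\infty$, we have $\theta\to1/b$ and $\theta L/(r+1)\to1-1/b$. The sum of the three lower bounds therefore tends to
\[
1-\frac1b+\frac{d-1}{2d}\,\frac{e^{-b}b^b}{b!}
\ \ge\ 1-\frac1b+\frac{e^{-1/(12b)}}{4\sqrt{2\pi b}}\ >\ 1.0024 ,
\]
by $d\ge2$, Stirling's inequality and $b=400$. Choose $r$ large, and then $\alpha$ small.

\subsection{Proof of Theorem \ref{thm-const}}

Define two sets that do not refer to a particular feature:
\begin{align*}
\cA&=\{t\in[0,\alpha]:\ tN(t)\le\alpha(R(t)+1)\},\\
\cA'&=\{t\in[0,\alpha]:\ t(N(t)+1)\le\alpha(R(t)+1)\}\subseteq\cA .
\end{align*}
Let $J=\cA\dn$ and $J'=(\cA')\dn$.

Suppose that $S_i>\alpha$. For $t\le\alpha$ we then have $R^{-i}(t)=R(t)$ and $1+N^{-i}(t)=N(t)+\ind(t<F_i)$. Hence
\[
\cA_i=\bigl(\cA\cap[F_i,\infty)\bigr)\cup\bigl(\cA'\cap[0,F_i)\bigr).
\]
The first set on the right is non-empty exactly when $F_i\in J_i$, and in that case $J_i=J$. If it is empty, then $\cA'\subseteq\cA\subseteq[0,F_i)$, so $\cA_i=\cA'$. We have shown that
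\begin{align}
S_i>\alpha,\ F_i\in J_i&\ \Longrightarrow\ J_i=J,\quad 1+N^{-i}(J_i)=N(J),\label{case1}\\
S_i>\alpha,\ F_i\notin J_i&\ \Longrightarrow\ J_i=J',\quad 1+N^{-i}(J_i)=1+N(J').\label{case2}
\end{align}
At most $N(J)$ features satisfy the hypothesis of \eqref{case1}. Therefore
\begin{equation}\label{sum1}
\sum_{i}\frac{\ind(S_i>\alpha,\ F_i\in J_i)}{1+N^{-i}(J_i)}\le1 .
\end{equation}

\paragraph{Proof of items 1 and 2.} Condition on the fixed entries. For $i\in M_0$, let $a_i$ be as in Lemma \ref{lem-row}, let $Q_i$ be the law of $F_i$, and put
\[
\gamma_i=\PP{S_i\in J_i\mid\text{other rows}}/r_i .
\]
Let $E_i$ be the event that all the free entries of row $i$ exceed $\alpha/d$. It has probability at least $1-\alpha$ and is independent of $\gamma_i$. By Lemma \ref{lem-loo},
\begin{equation}\label{inert}
\FDR=\sum_{i\in M_0}\EE{\gamma_i}\le\frac1{1-\alpha}\,\EE{\sum_{i\in M_0}\gamma_i\ind(E_i)}.
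\end{equation}
On $E_i$ we have $S_i>\alpha$. Moreover, since $J_i\subseteq[0,\alpha]$, on this event $F_i\in J_i$ if and only if $a_i\in J_i$. We split the last sum in \eqref{inert} accordingly.

If $F_i\in J_i$, then Lemmas \ref{lem-loo} and \ref{lem-row} give $\gamma_i\le T_i/r_i\le\alpha/(1+N^{-i}(J_i))$. By \eqref{sum1}, these terms sum to at most $\alpha$.

If $F_i\notin J_i$, then $a_i\notin J_i$. When $u=n$, item 2 of Lemma \ref{lem-row} gives $\gamma_i=0$, which proves item 2 of the theorem. In general, the same lemma and \eqref{case2} give
\[
\gamma_i\le\frac{T_iQ_i(J_i)}{2r_i}\le\frac\alpha2\,\frac{Q_i(J')}{1+N(J')} .
\]
These terms sum to at most
\[
\frac\alpha2\;\frac{\sum_{i\in M_0}Q_i(J')\ind(F_i\notin J')}{1+\sum_{i\in M_0}\ind(F_i\in J')} .
\]
The last fraction is at most the supremum in Lemma \ref{lem-max}. If $J'$ is open on the right, this follows by letting $t$ increase to its endpoint. These terms therefore have expected sum at most $\alpha\pi^2/12$. Substituting in \eqref{inert} proves item 1.

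\paragraph{Proof of item 3.} The rows are independent. Apply item 3 of Lemma \ref{lem-row} to $J_i$, conditionally on the other rows. With Lemma \ref{lem-loo}, this gives
\[
\FDR\le\frac{(1+\alpha/2)^{u-1}}{1-\alpha}\;\alpha\;\EE{\sum_{i\in M_0}\frac{\ind(S_i>\alpha,\ F_i\in J_i)}{1+N^{-i}(J_i)}} .
\]
The result follows from \eqref{sum1}.

\subsection{Proof of Theorem \ref{thm-sd}}

\paragraph{A continuous description.} Put $\lambda=m\alpha/(1+m\alpha)<1$. Since $N(S_{(h)})\ge h$, every critical value in \eqref{sd} is at most $\lambda$. Let $W(t)=\#\{h:F_h\le t\le S_h\}$ and $R(t-)=\#\{h:S_h<t\}$. Say that $t\in[0,\lambda]$ \emph{fails} if
\[
tW(t)>\alpha(1-t)\bigl(R(t-)+1\bigr).
\]
Let $\hat J$ be the initial interval of those $t\in[0,\lambda]$ for which no point of $[0,t]$ fails, and put $\sigma=\sup\hat J$.

We claim that $\cR=\{i:S_i\in\hat J\}$. If $h$ is the first rank in a group of equal selection statistics and $S_{(h)}\le\lambda$, the inequality in \eqref{sd} says exactly that $S_{(h)}$ does not fail. The inequalities for the later ranks in the group are weaker. Furthermore, if $t$ fails, then so does the first selection statistic in $[t,\lambda]$, if there is one: at that point $W$ is no smaller and $R(\cdot-)$ is the same. These observations prove the claim.

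Let $w=\#\{i:F_i\in\hat J,\ S_i\notin\hat J\}$. Take $t=\sigma$ if $\sigma\in\hat J$, and otherwise let $t\uparrow\sigma$. Eventually $W(t)\ge w$ and $R(t-)\le|\cR|$, and $t$ does not fail. Hence
\begin{equation}\label{sdbound}
\frac{\sigma w}{(1-\sigma)(|\cR|+1)}\le\alpha .
\end{equation}

\paragraph{One null feature.} Fix $i\in M_0$, and condition on the fixed entries and on all the other rows. For $e=0,1$ let
\[
Z_e=\bigl\{t\in[0,\lambda]:\ t(W^{-i}(t)+e)>\alpha(1-t)(R^{-i}(t-)+1)\bigr\}.
\]
Then $Z_0\subseteq Z_1$, and the following statements hold for $t\in[0,\lambda]$.
\begin{itemize}
\item A point $t<F_i$ fails if and only if $t\in Z_0$.
\item A point $t\in[F_i,S_i]$ fails if and only if $t\in Z_1$.
\item A point $t>S_i$ can fail only if $t\in Z_0$.
\end{itemize}
Let $C=\{t\in[0,\lambda]:[0,t]\cap Z_0=\emptyset\}$. The set $C\setminus Z_1$ is a finite union of intervals. Let $\mathcal I$ be the collection of its maximal intervals, which does not depend on row $i$. The three statements above imply:
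\begin{itemize}
\item[(a)] if $t\in\hat J\cap[F_i,S_i]$, then $[F_i,t]\subseteq C\setminus Z_1$;
\item[(b)] if $F_i\in I\in\mathcal I$, then $I\dn\subseteq\hat J$.
\end{itemize}

If $i$ is rejected, then by (a) both $F_i$ and $S_i$ lie in one $I\in\mathcal I$. By (b), $|\cR|\ge1+R^{-i}(I\dn)$.

Suppose instead that $F_i\in I\in\mathcal I$ and $S_i\notin I\dn$. Then $\hat J=I\dn$. Indeed, (b) gives one inclusion. If there were a point $t\in\hat J\setminus I\dn$, applying (a) to $\min(t,S_i)$ would contradict the maximality of $I$. So in this case $\sigma=\sup I$ and $|\cR|=R^{-i}(I\dn)$, and feature $i$ is counted in $w$.

Write $t_I=\sup I$. By item 1 of Lemma \ref{lem-row}, conditionally,
\begin{align*}
\EE{\frac{\ind(i\in\cR)}{|\cR|}}
&\le\sum_{I\in\mathcal I}\frac{\PP{F_i\in I,\ S_i\in I}}{1+R^{-i}(I\dn)}
\le\sum_{I\in\mathcal I}\frac{t_I}{1-t_I}\,\frac{\PP{F_i\in I,\ S_i\notin I\dn}}{1+R^{-i}(I\dn)}\\
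&\le\EE{\frac{\sigma\,\ind(F_i\in\hat J,\ S_i\notin\hat J)}{(1-\sigma)(|\cR|+1)}} .
\end{align*}
The last step uses the disjointness of the events $\{F_i\in I\}$. Remove the conditioning, sum over $i\in M_0$, and apply \eqref{sdbound}.

\subsection{Proof of Theorem \ref{thm-dep}}

\paragraph{Proof of item 1.} We adapt the argument of \cite{BY01}. For study $j$, let $F_i^{(j)}$ be $d$ times the $(u-1)$th smallest entry of row $i$ after deleting $p_{ij}$. Let $N_j(t)=\#\{i:F_i^{(j)}\le t\}$, so that $N_j\le N$. The sets
\[
I_{jk}=\{t\in[0,\alpha]:\ tN_j(t)\le\alpha k\},\qquad k=1,\ldots,m,
\]
are nested initial intervals determined by the other studies. Put $V_{j0}=0$ and
\[
V_{jk}=\#\{i:\ H_{ij}\text{ is true},\ dp_{ij}\in I_{jk},\ F_i^{(j)}\in I_{jk}\}.
\]
Given the other studies, $V_{jk}$ has expectation at most $N_j(I_{jk})\sup I_{jk}/d\le\alpha k/d$.

Suppose that $|\cR|=k\ge1$. Then $S_{(k)}\in I_{jk}$ for every $j$. A falsely rejected feature has at least $u$ entries not exceeding $S_{(k)}/d$, and at least one of them is null. It is therefore counted in some $V_{jk}$. Hence
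\[
\mathrm{FDP}\le\sum_{j=1}^n\frac{V_{jk}}k
\le\sum_{j=1}^n\sum_{h=1}^m\frac{V_{jh}-V_{j,h-1}}h
=\sum_{j=1}^n\left(\sum_{h<m}\frac{V_{jh}}{h(h+1)}+\frac{V_{jm}}m\right).
\]
Taking expectations proves the bound.

\paragraph{Proof of item 2.} Let $\rho=\ell/(\ell-1)$. Define $b_0=0$, $b_1=1$, and $b_k=\lceil\rho b_{k-1}\rceil$ for $k\ge2$. Then $b_k+\ell-1\le\rho(b_{k-1}+\ell-1)$, so $b_k\le\ell\rho^{k-1}$. Let $K$ be the largest index with $b_K\le m$. Since $m<\ell\rho^K$ and $\log\rho\le1/(\ell-1)$,
\[
K>(\ell-1)\log(m/\ell).
\]
Let block $k$ consist of the features $b_{k-1}+1,\ldots,b_k$, and add any remaining features to block $K$. Block $k$ then makes up at least a fraction $1/\ell$ of the first $k$ blocks.

Choose $0<a_1<\cdots<a_K<\alpha/\ell$ with $\sum_ka_k\ge\alpha(1-1/\ell)\log(m/\ell)$. In $u-1$ studies, give every feature in block $k$ the non-null $p$-value $a_k/d$. In each of the other $d$ studies $j$, give all the features in block $k$ the same null $p$-value $U_{kj}$, where the $U_{kj}$ are independent and uniform. Each of these columns consists of copies of independent variables, and so is PRDS. All the partial conjunction hypotheses are true.

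Suppose that $\min_jU_{kj}\le a_k/d$ for some $k$, and take the largest such $k$. Every feature in block $k$ has $S_i\le a_k$. Every entry in a later block exceeds $a_k/d$. Thus $N(a_k)\le\ell R(a_k)$, so $a_k$ is feasible and $\mathrm{FDP}=1$. Therefore
\[
\FDR\ge1-\prod_{k=1}^K(1-a_k/d)^d\ge1-e^{-\sum_ka_k}\ge1-(\ell/m)^{\alpha(1-1/\ell)} .
\]

\subsection{Proof of Lemma \ref{lem-loo}}

For $t\ge S_i$ we have $N(t)=1+N^{-i}(t)$ and $R(t)=1+R^{-i}(t)$. Such a $t$ is therefore feasible if and only if $t\in\cA_i$. It follows that $i$ is rejected if and only if $S_i\in J_i$. In that case the union of the intervals $[0,t]$ over feasible $t$ is $J_i$, so $|\cR|=r_i$. This proves the identity.

For the inequality, take $t=T_i$ if $T_i\in\cA_i$, and otherwise let $t\uparrow T_i$ within $\cA_i$. Eventually $N^{-i}(t)=N^{-i}(J_i)$ and $R^{-i}(t)=R^{-i}(J_i)$. The definition of $\cA_i$ then gives $T_i(1+N^{-i}(J_i))\le\alpha r_i$.

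\subsection{Proof of Lemma \ref{lem-sym}}

Let $K_i=\#\{h\le m_0:a_h\in J_i\}$. Since the $a_h$ are ordered, $K_i\ge k$ if and only if $a_k\in J_i$. If $a_i\in J_i$, then $1+N^{-i}(J_i)\ge K_i$, because $F_h\le a_h$. The sum in the lemma is therefore at most
\begin{equation}\label{Ksum}
\sum_{k=1}^{m_0}\frac1k\sum_{i=1}^k\PP{K_i=k}.
\end{equation}

Fix $i\le k\le m_0$. The event $\{K_i\ge k\}$ says that $\cA_i$ meets $[a_k,\infty)$. For $t\ge a_k$,
\[
1+N^{-i}(t)=k+N^*(t),\qquad R^{-i}(t)=\sum_{h\le k,\ h\ne i}\ind(U_h\le t)+R^*(t),
\]
where $N^*$ and $R^*$ count only the features outside $\{1,\ldots,k\}$. These two processes do not involve $U_1,\ldots,U_k$. Interchanging $U_i$ and $U_1$ thus maps the event $\{K_i\ge k\}$ onto $\{K_1\ge k\}$, and it preserves the joint distribution. Hence
\[
\PP{K_i\ge k}=\PP{K_1\ge k}\qquad\text{whenever }i\le k .
\]
This also holds for $k=m_0+1$, where both sides vanish. Subtracting consecutive identities gives $\PP{K_i=k}=\PP{K_1=k}$ for $i\le k$. Thus \eqref{Ksum} equals $\sum_{k=1}^{m_0}\PP{K_1=k}\le1$.

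\subsection{Proof of Lemma \ref{lem-row}}

We say that an entry $p$ \emph{falls in} a set if $dp$ belongs to that set. Write $s=t/d$.

\paragraph{Proof of item 1.} Let $B$ be the number of free entries of row $i$ that fall in $I\dn$. Let $k\ge1$ be $u$ minus the number of its fixed entries that fall there. Then $S_i\in I\dn$ if and only if $B\ge k$, and $F_i\in I\dn$ if and only if $B\ge k-1$.

Let $E=\{F_i\notin I\dn\setminus I\}$ and $\pi_b=\PP{E,\ B=b}$. The two probabilities in the statement are $\sum_{b\ge k}\pi_b$ and $\pi_{k-1}$.

The event $E$ is preserved when an entry increases. Neither $E$ nor $B$ changes when an entry moves among values that fall outside $I\dn$. Fix $b\in\{1,\ldots,d\}$ and a free entry $p_{il}$. Let $E_l$ be the event that $E$ holds and $B=b-1$ after $p_{il}$ is set to $1$. This event is independent of $p_{il}$, and
\begin{align*}
\{E,\ B=b,\ dp_{il}\in I\dn\}&\subseteq E_l\cap\{dp_{il}\in I\dn\},\\
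\{E,\ B=b-1,\ dp_{il}\notin I\dn\}&=E_l\cap\{dp_{il}\notin I\dn\}.
\end{align*}
By validity, the probability of the first event is at most $o=s/(1-s)$ times that of the second. Summing over the $d$ free entries gives
\begin{equation}\label{rec}
b\,\pi_b\le(d-b+1)\,o\,\pi_{b-1}.
\end{equation}
Since $(d-b+1)/b$ decreases in $b$, iteration gives $\pi_{k-1+j}\le\binom djo^j\pi_{k-1}$. Therefore
\[
\sum_{b\ge k}\pi_b\le\bigl((1-s)^{-d}-1\bigr)\pi_{k-1}\le\frac t{1-t}\,\pi_{k-1}.
\]

\paragraph{Proof of item 2.} The event $S_i\in J$ requires a free entry to fall in $J$, so its probability is at most $ds=t$.

Now take $I=J$ in the argument above, so that $E$ is the sure event. If $a_i\notin J$, then $k\ge2$. For $b\ge2$, inequality \eqref{rec} gives $\pi_b\le\frac12(d-1)o\,\pi_{b-1}$. Also $(d-1)o=(d-1)t/(d-t)\le t$. Summing over $b\ge k$ proves the inequality. If $d=1$, then $B\ge2$ is impossible.

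\paragraph{Proof of item 3.} Validity and D3 force the null $p$-values to be uniform. Among the $u-1$ non-free entries of row $i$, let $C$ be the set of those that fall in $[0,\alpha]$. Condition on $C$, and put $k=u-|C|\ge1$. If $k>d$, then $S_i>\alpha$ and there is nothing to prove.

Otherwise, the entries in $C$ fall in $J$ independently, with conditional probabilities $\theta_l\ge t/\alpha$ by D3. Put $\Theta=\prod_{l\in C}\theta_l$ and $\Lambda=\Theta\binom d{k-1}s^{k-1}$.

Consider the event that all of $C$ and exactly $k-1$ free entries fall in $J$, while the remaining free entries exceed $\alpha/d$. It implies $F_i\in J$ and $S_i>\alpha$. Hence
\[
\PP{F_i\in J,\ S_i>\alpha\mid C}\ge\Lambda(1-\alpha/d)^{d-k+1}\ge(1-\alpha)\Lambda .
\]

If $S_i\in J$, then some set of $u$ entries falls in $J$. Such a set omits $j$ members of $C$ and contains $k+j$ free entries, for some $j\geq 0$. We have
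\[
\binom d{k+j}\le\binom d{k-1}\frac{d^{\,j+1}}{(j+1)!}\le\binom d{k-1}\frac{d^{\,j+1}}{2^j}.
\]
The union bound therefore gives
\[
\PP{S_i\in J\mid C}\le\sum_{j=0}^{|C|}\binom{|C|}j\,\Theta\Bigl(\frac\alpha t\Bigr)^j\binom d{k+j}s^{k+j}
\le t\,\Lambda\,(1+\alpha/2)^{u-1}.
\]
Combine the two bounds and average over $C$.

\subsection{Proof of Lemma \ref{lem-max}}

Let $X(t)$ be the ratio in the lemma, and let $n(t)=\sum_i\ind(F_i\le t)$. For $z\in(0,1)$ define
\[
Z(t)=\prod_i\left(z+(1-z)\frac{\ind(F_i>t)}{1-Q_i(t)}\right).
\]
Each process $\ind(F_i>t)/(1-Q_i(t))$ is a non-negative right-continuous supermartingale in its own filtration, with mean at most one. By independence, the same holds for $Z$ in the joint filtration.

On $\{F_i>t\}$ the $i$th factor equals $1+(1-z)Q_i(t)/(1-Q_i(t))$. This is at least $e^{(1-z)Q_i(t)}$, because $e^x\le1+x/(1-x)$ for $0\le x<1$. Therefore
\[
Z(t)\ge z^{n(t)}\exp\{(1-z)(1+n(t))X(t)\}.
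\]
Put $g(z)=-\log z/(1-z)$. If $X(t)\ge g(z)$, then $Z(t)\ge1/z$. The maximal inequality for non-negative supermartingales gives
\[
\PP{\sup_tX(t)>g(z)}\le z .
\]
The function $g$ decreases continuously from $\infty$ to $1$ on $(0,1)$. Hence $\sup_tX(t)$ is stochastically dominated by $g(U)$ for uniform $U$, and
\[
\EE{\sup_tX(t)}\le\int_0^1\frac{-\log z}{1-z}\,dz=\sum_{k\ge1}\frac1{k^2}=\frac{\pi^2}6 .
\]

\end{document}
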